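\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\ep{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\feq{f_{\rm eq}}
\newcommand\hf{\hat f}
\newcommand\mM{\mathcal{M}}
\newcommand\mL{\mathcal{L}}
\newcommand\mLd{\mathcal{L}^{\dagger}}
\newcommand\mQ{\mathcal{Q}}
\newcommand\mD{\mathcal{D}}
\newcommand\mN{\mathcal{N}}
\newcommand\mR{\mathcal{R}}
\newcommand\mE{\mathcal{E}}
\newcommand\bbP{\mathbb{P}}
\newcommand\bbH{\mathbb{H}}
\newcommand\bbX{\mathbb{X}}
\newcommand\bbY{\mathbb{Y}}
\newcommand\V[1]{\mathbb{V}^{(#1)}}
\newcommand\W[1]{\mathbb{W}^{(#1)}}
\newcommand\F[1]{\mathbb{F}^{(#1)}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\rspan{\operatorname{span}}
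\newcommand\rd{\,\mathrm{d}}

\title{A Short Proof of the Orders of Accuracy of Reduced Models for the Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Cai, Li, Lu and Wang that their $n$th hyperbolic and regularized reduced models of the Boltzmann equation are accurate to order $n+1$ in the Knudsen number. Both models are written as one Galerkin equation with a small remainder. Uniqueness of its formal solution gives order $n$, and one choice of test function gives order $n+1$. For linearized collisions, the same authors state the orders $2n$ and $2n-1$. We show that this second statement is false under the stated hypotheses, which allow nothing better than $n+1$. Repeating our test-function argument proves it under one further condition. The condition holds for Maxwell molecules and the BGK model, and it can be met for every collision operator by a finite enlargement of the spaces.
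\end{abstract}

\section{Introduction}

A moderately rarefied gas is too far from equilibrium for the Navier-Stokes equations, yet close enough to it that solving the full Boltzmann equation is wasteful. Reduced models aim to describe this regime with finitely many fields. A basic measure of such a model is the power of the Knudsen number up to which it reproduces the stress and the heat flux of the kinetic equation.

The reference for this comparison is the Chapman-Enskog expansion \cite{CC}, whose own truncations become unstable at the Burnett level \cite{Bobylev}. Grad's moment method \cite{Grad} and its regularization \cite{ST} avoid this instability by keeping more unknowns. Struchtrup \cite{Struchtrup} determined the accuracy of such systems by tracking the size of each moment. For general molecules in the linear regime, super-Burnett accuracy was obtained in \cite{CTY,LWYC} with basis functions adapted to the collision operator.

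In \cite{CLLW}, Cai, Li, Lu and Wang carried this construction over to the nonlinear equation. They define spaces $\V0\subset\V1\subset\cdots$ and two models on each $\V n$. Their main result \cite[Theorem 3.2]{CLLW} is that both models have order $n+1$. Their proof, the only one we know, compares products of transport operators, projections and generalized inverses with their truncated counterparts. It is supported by a theorem on the spaces, four lemmas, a proposition and a corollary, and it follows the two models through separate iterations.

The present work proves the same theorem, under the same hypotheses, without any of these operator identities. The truncated Chapman-Enskog series lies in $\V n$ and solves either model through order $n$, so it agrees with the expansion of the model to that order. Testing the two equations with a function in $\V1$ then gains one more order for the fluxes. The whole argument is in Sections \ref{sec:p1} and \ref{sec:p2}.

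For linearized collisions, \cite[Theorem 3.3]{CLLW} asserts the orders $2n$ and $2n-1$. That assertion cannot be proved as it stands. Its proof rests on an integration by parts \cite[Lemma 5.1]{CLLW} which omits the derivative of the local Maxwellian weight, and we give a counterexample in every case where the asserted order exceeds $n+1$. We also give a condition that controls the missing term, and prove the orders $2n$ and $2n-1$ under it.

Several ingredients are borrowed. The spaces, the models, and the plan of matching distributions first and fluxes second come from \cite{CLLW}, where Remark 1 also observes that the Maxwellian iterates lie in the spaces. Moving the inverse collision operator onto the flux function is the classical way to compute Burnett coefficients \cite[Chapter 15]{CC}. Its use for Galerkin errors is the duality argument familiar from finite elements \cite[Section 3.2]{Ciarlet} and from Krylov moment matching \cite{Freund}. Xue and Mani \cite{XM} recently applied the latter to Galerkin and quasi-steady closures of a linear dispersion problem, in which the inner product is fixed.

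Section \ref{sec:back} fixes the notation and hypotheses. The models and theorems are stated in Section \ref{sec:main}, and special cases are discussed in Section \ref{sec:app}. Section \ref{sec:proofs} contains the proofs, and Section \ref{sec:concl} concludes.

\section{Boltzmann equation and Chapman-Enskog expansion}
\label{sec:back}
We begin by recalling the setting of \cite{CLLW}.

\subsection{Boltzmann equation}
Let $\ep$ be the Knudsen number and $\mD=\partial_t+\xi\cdot\nabla_x$, with $x,\xi\in\mathbb R^3$. The Boltzmann equation is $\ep\mD f=\mQ[f,f]$. The density $\rho$, velocity $u$ and temperature $\theta$ of $f$ determine
\[
\mM=(2\pi\theta)^{-3/2}\exp\Big(-\frac{|\xi-u|^2}{2\theta}\Big),\qquad
\feq=\rho\mM,\qquad \ip gh=\int gh\,\mM^{-1}\rd\xi .
\]
Orthogonality always refers to this inner product, which depends on $(t,x)$. With $\mL h=\mQ[\feq,h]+\mQ[h,\feq]$ and $\mQ^*[h,h]=\mQ[h-\feq,h-\feq]$, the equation becomes
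\begin{equation}\label{eq:B}
\mL f=\mN(f),\qquad \mN(h):=\ep\mD h-\mQ^*[h,h].
\end{equation}
The collision term conserves mass, momentum and energy. Apart from a factor $\rho$, the operator $\mL$ is a family parameterized by $(u,\theta)$. The hypotheses of \cite{CLLW} are the following.
\begin{enumerate}[label=\textbf{(H\arabic*)},itemsep=0pt,leftmargin=*]
\item $\ker\mL=\V0:=\rspan\{\mM,\xi_i\mM,|\xi|^2\mM\}$.
\item $\mL$ is symmetric.
\item $\ip{\mL h}h<0$ for $h\notin\V0$.
\item $\mQ$ is a bilinear map on $L^2(\mM^{-1}\mathrm d\xi)$ with values in that space.
\item $\mL$ is invertible on $(\V0)^\perp$. The inverse, extended by zero on $\V0$, is denoted by $\mLd$.
\item $\mL$, $\mLd$ and $\mQ$ preserve smooth dependence on $(u,\theta)$.
\end{enumerate}
The case of \emph{linearized collisions} is $\mQ^*=0$. The Maxwellian is still the local one in this case.

\subsection{Chapman-Enskog expansion and orders of magnitude}
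As in \cite{CLLW}, all orders are formal. Fix smooth fields $\rho,u,\theta$. By a \emph{series} we mean a formal power series $h=\feq+\sum_{k\ge1}\ep^kh_k$ with smooth coefficients $h_k\perp\V0$. The symbol $O(\ep^m)$ means that the coefficients of $\ep^0,\dots,\ep^{m-1}$ vanish identically. Since $h-\feq=O(\ep)$, bilinearity gives, for any two series,
\begin{equation}\label{eq:gain}
h-h'=O(\ep^m)\quad\Longrightarrow\quad \mN(h)-\mN(h')=O(\ep^{m+1}).
\end{equation}

The part of \eqref{eq:B} orthogonal to $\V0$ has exactly one series solution, the Chapman-Enskog series
\begin{equation}\label{eq:CE}
f=\sum_{k\ge0}\ep^kg_k,\qquad g_0=\feq,\qquad
g_k=\mLd\Big(\mD g_{k-1}-\sum_{i=1}^{k-1}\mQ[g_i,g_{k-i}]\Big).
\end{equation}
Its partial sums $f_n=\sum_{k\le n}\ep^kg_k$ are the Maxwellian iterates. The $\V0$ part of \eqref{eq:B} consists of the conservation laws
\begin{equation}\label{eq:cons}
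\partial_t\ip{\psi}{\feq}+\nabla_x\cdot\ip{\xi\psi}{h}=0,\qquad \psi\in\{\mM,\xi_i\mM,|\xi|^2\mM\},
\end{equation}
with $h=f$.

\section{Main results}
\label{sec:main}

\subsection{The function spaces}
\begin{definition}[\cite{CLLW}]\label{def:spaces}
Let $\W0=\{\mM\}$. For $k\ge0$, the set $\F k$ consists of the functions
\begin{equation}\label{eq:ops}
\vp,\quad \xi_j\vp,\quad \partial_{u_i}\vp,\quad \partial_\theta\vp,\quad
\xi_j\partial_{u_i}\vp,\quad \xi_j\partial_\theta\vp\qquad(\vp\in\W k),
\end{equation}
and of the functions $\mQ[\vp,\psi]+\mQ[\psi,\vp]$ with $\vp\in\W r$, $\psi\in\W s$, $r,s\ge1$, $r+s\le k+1$. The latter are omitted for linearized collisions. Then
\[
\W{k+1}=\{\mM\}\cup\rho\mLd\F k,\qquad \V{k+1}=\V0+\rspan\W{k+1}.
\]
\end{definition}
The factor $\rho$ only makes the generators independent of the density. All three families increase with $k$, and
\[
\rspan\F0=\bbP\mM,\qquad \bbP:=\rspan\{1,\ \xi_i,\ \xi_i\xi_j,\ \xi_i|\xi|^2\}.
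\]
In particular, every flux in \eqref{eq:cons} has the form $\ip ah$ with $a\in\rspan\F0$.

\begin{theorem}[{\cite[Theorem 3.1]{CLLW}}]\label{thm:order}
The sets $\W k$ and $\F k$ are finite, and $g_k\in\V k$. Hence $\ip\psi f=O(\ep^{k+1})$ whenever $\psi\perp\V k$.
\end{theorem}

\subsection{The reduced models}
Let $\Pi_0$ be the orthogonal projection onto $\V0$, and $\Pi_k$ the one onto $\V k\cap(\V{k-1})^\perp$. As in \cite{CLLW}, the range of $\Pi_k$ is given an orthogonal basis $\vp^{(k)}_\alpha$ depending smoothly on $w=(u,\theta)$. Fix $n\ge1$. The unknown is a function $h\in\V n$, with components
\[
h^{(k)}=\Pi_kh=\sum_\alpha h^{(k)}_\alpha\vp^{(k)}_\alpha,\qquad h^{(0)}=\feq .
\]
Split the quadratic term as $\mQ^*[h,h]=Q_{\le m}+Q_{>m}$, where the two parts collect the terms $\mQ[h^{(i)},h^{(j)}]$, $i,j\ge1$, with $i+j\le m$ and $i+j>m$ respectively.

\subsubsection{Hyperbolic models}
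The hyperbolic model consists of \eqref{eq:cons} and
\begin{equation}\label{eq:hyp}
\Pi_k\mL h=\Pi_k\big(\ep\mD h-Q_{\le n+1}\big),\qquad 1\le k\le n .
\end{equation}
The laws \eqref{eq:cons} give $\partial_tw=\mE^{(0)}+\dots+\mE^{(n)}$. Here $\mE^{(0)}$ is the Euler part, and for $j\ge1$
\[
\mE^{(j)}=-\frac1\rho\int\Big(\xi-u,\ \tfrac13|\xi-u|^2-\theta\Big)\,\xi\cdot\nabla_xh^{(j)}\rd\xi .
\]
Expanding \eqref{eq:hyp} in the bases and substituting this sum for $\partial_tw$ gives the equivalent coefficient form in \cite[Section 3.2.1]{CLLW}.

\subsubsection{Regularized models}
The regularized model \cite[Section 3.2.2]{CLLW} deletes $\mD h^{(n)}$ from the last equation, and in some of the terms $\mD h^{(l)}$ it drops $\mE^{(n)}$ from $\partial_tw$. Dropping $\mE^{(n)}$ amounts to subtracting
\[
C_l=\sum_\alpha h^{(l)}_\alpha\,\mE^{(n)}\cdot\nabla_w\vp^{(l)}_\alpha
\]
from $\mD h^{(l)}$. The model consists of \eqref{eq:cons} and
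\begin{equation}\label{eq:reg}
\begin{aligned}
\Pi_k\mL h&=\Pi_k\big(\ep\mD h-\ep C_n-Q_{\le m_k}\big),\qquad 1\le k<n,\\
\Pi_n\mL h&=\Pi_n\Big(\ep\sum_{l=0}^{n-1}(\mD h^{(l)}-C_l)-Q_{\le n}\Big),
\end{aligned}
\end{equation}
with $m_1=n+1$. For $k\ge2$, Section 3 of \cite{CLLW} takes $m_k=n$ and Section 5 takes $m_k=n+1$. We allow either choice.

\subsection{Asymptotic accuracy}
\label{sec:acc}
Insert a series $h$ with coefficients in $\V n$ into \eqref{eq:hyp} or \eqref{eq:reg}. The coefficient of $\ep^j$ on the right involves only $\feq,h_1,\dots,h_{j-1}$. The left sides add up to $(\Pi_1+\dots+\Pi_n)\mL h_j$. This determines $h_j$, because $\mL$ is negative definite on the finite-dimensional space $\V n\cap(\V0)^\perp$. Each model therefore has exactly one series solution $\hf$. This recursion is its Maxwellian iteration.

\begin{definition}[\cite{CLLW}]
A model has \emph{order of accuracy $m$} if the conservation laws \eqref{eq:cons} for $h=\hf$ and for $h=f$ agree through the terms in $\ep^m$.
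\end{definition}
One may go on to eliminate the time derivatives from the fluxes, using the laws themselves. Agreement through $\ep^m$ survives this step, and the discrepancy at $\ep^{m+1}$ is then evaluated with the time derivatives given by the Euler equations. The results below hold with or without this elimination.

The main theorem is stated in \cite{CLLW} for $n\ge2$.

\begin{theorem}[{\cite[Theorem 3.2]{CLLW}}]\label{thm:full}
The hyperbolic model with $n\ge1$ and the regularized model with $n\ge2$ have order of accuracy $n+1$.
\end{theorem}

For linearized collisions we use the condition
\begin{equation}\label{eq:A}
p\,\vp\in\rspan\F k\qquad\text{for all }p\in\bbP,\quad \vp\in\W k,\quad 1\le k<n. \tag{A}
\end{equation}

\begin{theorem}\label{thm:linear}
Let $\mQ^*=0$ and assume \eqref{eq:A}. Then the hyperbolic model has order of accuracy $2n$, and the regularized model has order of accuracy $2n-1$. Condition \eqref{eq:A} is not needed for the hyperbolic model with $n=1$ or the regularized model with $n\le2$.
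\end{theorem}

This is \cite[Theorem 3.3]{CLLW} with \eqref{eq:A} added. The next result shows that in all the other cases the conclusion does not follow from (H1)--(H6).

\begin{theorem}\label{thm:sharp}
For every $n\ge2$ there is a collision model satisfying {\rm(H1)--(H6)}, with $\mQ^*=0$ and with $\mL$ bounded, isotropic and Galilean invariant, for which neither reduced model has order of accuracy $n+2$.
\end{theorem}

\section{Applications}
\label{sec:app}

\subsection{13-moment systems}
The space $\V1$ has dimension $\dim\bbP=13$. The hyperbolic model with $n=1$ and the regularized model with $n=2$ are the 13-moment systems of \cite[Section 4]{CLLW}. By Theorem \ref{thm:full} they have Burnett and super-Burnett order, for quadratic and linearized collisions alike. Theorem \ref{thm:sharp} does not affect these conclusions.

\subsection{Systems of orders $2n$ and $2n-1$}
Condition \eqref{eq:A} can always be enforced by adding $\xi_i\xi_j\vp$ and $\xi_i|\xi|^2\vp$ to the list \eqref{eq:ops}. The sets remain finite and nested, $\V1$ is unchanged, and the proofs of Theorems \ref{thm:order}--\ref{thm:linear} apply word for word. The enlarged spaces thus give the orders $2n$ and $2n-1$ for every linearized collision operator.

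For the standard polynomial models no enlargement is needed. Put $c=(\xi-u)/\sqrt\theta$ and $s=|c|^2/2$, and let $\bbH_l$ be the space of homogeneous harmonic polynomials of degree $l$. The Burnett functions are $\mM L_r^{(l+1/2)}(s)H(c)$, where $L_r^{(l+1/2)}$ is a Laguerre polynomial and $H\in\bbH_l$. They are eigenfunctions of $\mL$ for the BGK model and for Maxwell molecules \cite{Cercignani}.

\begin{proposition}
If $\mQ^*=0$ and all Burnett functions are eigenfunctions of $\mL$, then the sets of Definition \ref{def:spaces} satisfy \eqref{eq:A} for every $n$.
\end{proposition}
\begin{proof}
Let $\bbP^k$ be the span of the $k$-fold products from $\bbP$. It is invariant under translations, rotations and dilations. It is therefore a sum of spaces $s^r\bbH_l$, and it is closed under the Laplacian, which maps $s^r\bbH_l$ onto $s^{r-1}\bbH_l$ for $r\ge1$. So $\bbP^k\mM$ is spanned by Burnett functions.

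Suppose $\rspan\F{k-1}=\bbP^k\mM$, as is true for $k=1$. Then $\V k=\bbP^k\mM$. Let $\vp=\psi\mM\in\W k$, and let $X$ be one of $\partial_{u_i},\partial_\theta,\xi_j\partial_{u_i},\xi_j\partial_\theta$. Since $\bbP^k$ does not depend on $(u,\theta)$,
\[
X\vp-\vp\,X\log\mM=\mM X\psi\in\V k+\textstyle\sum_j\xi_j\V k\subset\rspan\F k .
\]
The polynomials $1$, $\xi_j$ and $X\log\mM$ span $\bbP$. This gives \eqref{eq:A} at level $k$, and also $\rspan\F k\subset\bbP^{k+1}\mM$.

For the reverse inclusion, by \eqref{eq:A} only the products of $\bbP$ with $\V0$ remain. The products of the listed generators lie in $\V1+\sum_j\xi_j\V1$, except for $\xi_i|\xi|^4\mM$. This function lies in $|\xi|^2\V1=|\xi|^2\rspan\W1+|\xi|^2\V0$, and both summands have just been covered. Hence $\rspan\F k=\bbP^{k+1}\mM$, and the induction continues.
\end{proof}

\section{Proofs of theorems}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:order}}
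\label{sec:p1}
Each step of Definition \ref{def:spaces} produces finitely many functions. Suppose that each $g_j$ with $j<k$ is a combination of elements of $\W j$ with coefficients smooth in $(t,x)$, as $g_0=\rho\mM$ is. By the chain rule and bilinearity, the argument of $\mLd$ in \eqref{eq:CE} is such a combination of elements of $\F{k-1}$. So $g_k$ is such a combination of elements of $\W k$. Finally, a function $\psi\perp\V k$ is orthogonal to $g_0,\dots,g_k$. \qed

\subsection{Proof of Theorem \ref{thm:full}}
\label{sec:p2}
Both \eqref{eq:hyp} and \eqref{eq:reg} have the form
\begin{equation}\label{eq:G}
\ip z{\mL h}=\ip z{\mN(h)+\mR(h)}\qquad\text{for all }z\in\V n\cap(\V0)^\perp,
\end{equation}
where $\mR(h)=\sum_{k=1}^n\Pi_kR_k$ accounts for the discarded terms:
\[
R_k=\begin{cases}
Q_{>n+1}&\text{(hyperbolic)},\\
Q_{>m_k}-\ep C_n&\text{(regularized, $k<n$)},\\
Q_{>n}-\ep\mD h^{(n)}-\ep\sum_{l<n}C_l&\text{(regularized, $k=n$)}.
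\end{cases}
\]
The Chapman-Enskog series $f$ satisfies \eqref{eq:G} without $\mR$.

Call a series in $\V n$ \emph{graded} if $h^{(l)}=O(\ep^l)$ for all $l\le n$. For such a series, $Q_{>m}=O(\ep^{m+1})$ and $C_l=O(\ep^{n+l})$. Therefore
\begin{equation}\label{eq:R}
\mR(h)=O(\ep^{n+1}),\qquad \Pi_1\mR(h)=O(\ep^{n+2}).
\end{equation}
Only the second estimate, for the regularized model, uses $n\ge2$.

\paragraph{Step 1: the distributions agree through order $n$.}
By Theorem \ref{thm:order}, the partial sum $f_n$ lies in $\V n$ and is graded. Since $f_n-f$ and $\mR(f_n)$ are $O(\ep^{n+1})$, it satisfies \eqref{eq:G} up to $O(\ep^{n+1})$. Thus $g_1,\dots,g_n$ solve the recursion of Section \ref{sec:acc} that determines $\hf$. It follows that $\hf$ is graded and that
\begin{equation}\label{eq:e}
e:=\hf-f=O(\ep^{n+1}).
\end{equation}

\paragraph{Step 2: the fluxes agree through order $n+1$.}
For $a\in\rspan\F{n-1}$, the function $z=\mLd a$ is admissible in \eqref{eq:G}. Since $e\perp\V0$ and $\mL$ is symmetric,
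\begin{equation}\label{eq:dual}
\ip ae=\ip z{\mL e}=\ip z{\mN(\hf)-\mN(f)}+\ip z{\mR(\hf)}.
\end{equation}
The first term on the right is $O(\ep^{n+2})$ by \eqref{eq:gain} and \eqref{eq:e}. For a flux we have $a\in\rspan\F0$, so $z\in\V1$, and the second term is $O(\ep^{n+2})$ by \eqref{eq:R}. The fluxes of $\hf$ and $f$ therefore differ by $O(\ep^{n+2})$. \qed

\subsection{Proof of Theorem \ref{thm:linear}}
We apply \eqref{eq:dual} repeatedly. The product rule for $z\,v\,\mM^{-1}$ gives
\begin{equation}\label{eq:parts}
\ip z{\mD v}=\partial_t\ip zv+\nabla_x\cdot\ip{\xi z}v-\ip{\mD z}v+\ip{z\,\mD\log\mM}v .
\end{equation}
If $\rho z\in\W k$, then $z$, $\xi_jz$ and $\mD z$ lie in $\rspan\F k$. Under \eqref{eq:A} so does $z\,\mD\log\mM$ for $1\le k<n$, because $\mD\log\mM\in\bbP$.

Let $\kappa=n$ for the hyperbolic model and $\kappa=n-1$ for the regularized one. For $k\le\kappa$, the remainder $R_k$ of $\hf$ is $0$ or $-\ep C_n$, so it is $O(\ep^{2n+1})$. We show by downward induction on $k=\kappa,\dots,0$ that
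\begin{equation}\label{eq:ind}
\ip ae=O(\ep^{n+1+\kappa-k})\qquad\text{for all }a\in\F k .
\end{equation}
The case $k=\kappa$ follows from \eqref{eq:e}. Assume \eqref{eq:ind} for some $k\ge1$, and let $a\in\F{k-1}$ and $z=\mLd a$. Then \eqref{eq:dual} reads
\[
\ip ae=\ep\ip z{\mD e}+O(\ep^{2n+1}).
\]
Moreover $\ip z{\mD e}=O(\ep^{n+1+\kappa-k})$. For $k=\kappa$ this follows from \eqref{eq:e}, and for $k<\kappa$ from \eqref{eq:parts} and \eqref{eq:ind}. This completes the induction.

The case $k=0$ gives the order $n+\kappa$. Condition \eqref{eq:A} was used only for $1\le k<\kappa$, and hence not at all when $\kappa\le1$. \qed

\begin{remark}
The last term of \eqref{eq:parts} is the one missing from the proof of \cite[Lemma 5.1]{CLLW}. It vanishes when the weight is a global Maxwellian, as in \cite{CTY,LWYC}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:sharp}}
We construct operators $\mL_\lambda$, $\lambda\ge0$, which have the same reduced models but different conservation laws at order $n+2$.

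\paragraph{Step 1: the operators.}
With $c$, $s$ and $\bbH_l$ as in Section \ref{sec:app}, let $\bbY_l$ be the closed span of the functions $\mM R(s)H(c)$, $H\in\bbH_l$. These spaces decompose $L^2(\mM^{-1}\mathrm d\xi)$ orthogonally, and $\V0\subset\bbY_0\oplus\bbY_1$. Put $\zeta(s)=(s+2)/(s+1)$. Let $T$ be multiplication by
\[
1\ \text{ on }\bbY_0\oplus\bbY_1,\qquad \zeta\ \text{ on }\bbY_2,\qquad \zeta^{-2n}\ \text{ on }\bbY_l,\ l\ge3 .
\]
Let $K$ be the orthogonal projection onto $\mM q(s)\bbH_4$, where $q$ is a rational function without poles on $[0,\infty)$, to be chosen in Step 4. Define
\[
\mL_\lambda=-\rho\,(T+\lambda K)^{-1}(I-\Pi_0),\qquad
\mQ_\lambda[g,h]=\frac1\rho\Big(\int g\rd\xi\Big)\mL_\lambda h .
\]
Then $\mQ_\lambda$ has linear part $\mL_\lambda$, and $\mQ_\lambda^*=0$ because $h-\feq$ has no mass.

The operator $T+\lambda K$ is bounded and symmetric, is at least $4^{-n}I$, and is the identity on $\V0$. In the variable $c$ it is independent of $(u,\theta)$ and commutes with rotations. Both it and its inverse preserve the class of Schwartz functions multiplied by $\mM^{1/2}$. So (H1)--(H6) and the stated invariances hold, and
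\begin{equation}\label{eq:Ll}
\mLd_\lambda=\mLd_0-\lambda\rho^{-1}K .
\end{equation}
In Steps 2 and 3 we take $\lambda=0$, so $q$ plays no role there.

\paragraph{Step 2: the $\bbY_4$ components of $\F{n-1}$.}
A \emph{term of rank $l$} is a function $\mM R(s)H(c)$ with $R$ rational and $H\in\bbH_l$, multiplied by a coefficient independent of $\xi$. Its \emph{growth} is $2\deg R+l$. We have $\xi_j=u_j+\sqrt\theta c_j$, $c_jH\in\bbH_{l+1}+s\bbH_{l-1}$, and
\begin{align*}
\sqrt\theta\,\partial_{u_i}(\mM RH)&=\mM\big[(R-R')c_iH-R\,\partial_iH\big],\\
\theta\,\partial_\theta(\mM RH)&=\mM\big[(s-\tfrac{l+3}2)R-sR'\big]H .
\end{align*}
Thus each operation in \eqref{eq:ops} sends a term to a finite sum of terms. It creates no new pole, raises the order of a pole by at most $1$, and raises the growth by at most $3$. The operator $\rho\mLd_0=-T+\Pi_0$ raises the pole order at $s=-1$ by at most $1$ and preserves the growth, apart from adding an element of $\V0$.

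By induction, the elements of $\F k$ are finite sums of terms with growth at most $3k+3$, with no poles other than $-1$ and $-2$, and with pole order at most $2k$ at $-1$. Because of the factor $\zeta^{-2n}$, the terms of rank at least $3$ in $\W{n-1}$ are regular at $-1$.

Let $\bbX$ be the finite-dimensional span of the radial factors of the rank-$4$ terms in $\F{n-1}$. Such a term arises from $\W{n-1}$ in one of two ways. Either it comes from a term of rank at least $3$, and is regular at $-1$. Or it comes from a term of rank $2$ through $\xi_j\partial_{u_i}$, and has the radial factor $R-R'=-\mathrm e^{s}(\mathrm e^{-s}R)'$. A derivative has no residue, so
\begin{equation}\label{eq:X}
\operatorname*{Res}_{s=-1}\mathrm e^{-s}S(s)=0\quad\text{and}\quad 2\deg S+4\le3n\qquad\text{for all }S\in\bbX .
\end{equation}
Since $\zeta$ has a simple pole at $-1$, we conclude that $\zeta\notin\bbX$.

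\paragraph{Step 3: the $\bbY_4$ component of $\mD g_n$.}
Take a smooth short-time solution of the Euler equations that depends only on $(t,x_1)$ and has $u_2=u_3=0$. Choose its initial data constant for large $|x_1|$, with $\rho=\theta=\partial_{x_1}u_1=\partial_{x_1}\theta=1$ at $x_1=0$. Put $p=\mD\log\feq$. Let $Z_l=|c|^lP_l(c_1/|c|)\in\bbH_l$, where $P_l$ is the Legendre polynomial. The Euler equations say that $p\mM\perp\V0$, and they give
\[
p=(s-\tfrac52)c_1+\tfrac23Z_2\qquad\text{at }(t,x_1)=(0,0).
\]
We have $\mD g_0=\rho\mM p$. The operator $T-I$ lowers the growth by at least $2$, and $\mD$ raises the degree of a polynomial in $\xi$ by at most $1$. Induction on $k$ in \eqref{eq:CE} therefore gives
\[
\mD g_k=(-1)^k\rho^{1-k}\mM p^{k+1}+(\text{terms of growth at most }3k+1).
\]
At the origin, up to terms of growth at most $3n+1$, this makes $(-1)^n\mD g_n$ equal to
\[
\mM\big[(sc_1)^{n+1}+\tfrac23(n+1)(sc_1)^nZ_2\big].
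\]
The recurrence $(2l+1)\mu P_l=(l+1)P_{l+1}+lP_{l-1}$ has nonnegative coefficients. It shows that $P_4$ occurs in $\mu^{n+1}$ for odd $n\ge3$, and in $\mu^nP_2$ for even $n\ge2$. In each case the other summand is odd in $c$. By axial symmetry, the $\bbY_4$ component of $\mD g_n$ at the origin is thus $\mM G(s)Z_4$, with $G$ rational and $2\deg G+4\ge3n+2$. By \eqref{eq:X}, $G\notin\bbX$.

\paragraph{Step 4: the reduced models do not depend on $\lambda$.}
On radial factors in $\bbY_4$, the inner product is a multiple of that of $L^2(s^{9/2}\mathrm e^{-s}\mathrm ds)$. Since $\zeta,G\notin\bbX$, we can choose $q\in\bbX+\rspan\{\zeta,G\}$ orthogonal to $\bbX$, but orthogonal to neither $\zeta$ nor $G$. Then $K$ annihilates $\F{n-1}$ for all $(u,\theta)$.

By \eqref{eq:Ll} and induction, $\W k$, $\V k$ and $g_k$ are independent of $\lambda$ for $k\le n$. So is the restriction of $\mL_\lambda$ to $\V n$, since
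\[
\mL_\lambda\mLd_0a=\mL_\lambda\mLd_\lambda a=a-\Pi_0a\qquad(a\in\F{n-1}).
\]
Hence neither \eqref{eq:hyp} nor \eqref{eq:reg} depends on $\lambda$.

\paragraph{Step 5: the exact conservation laws do.}
Passing from $\mL_0$ to $\mL_\lambda$ changes $g_{n+1}$ by $\lambda v$, where $v=-\rho^{-1}K\mD g_n$. At every point $v$ is orthogonal to $\F{n-1}$, which contains $\F1$ and $\F0$. In particular, the fluxes through order $n+1$ do not change.

Now take $a=\xi_1^2\mM$ and $z=\mLd_\lambda a=-\frac{2\theta}{3\rho}\mM\zeta Z_2$. The momentum flux at order $n+2$ is $\ip a{g_{n+2}}=\ip z{\mD g_{n+1}}$. It changes by $\lambda\Delta$, where by \eqref{eq:parts} and $v\perp\F1$,
\[
\Delta=\ip z{\mD v}=\ip{z\,\mD\log\mM}v=\ip{zp}v .
\]
At the origin,
\[
\Delta=\tfrac49\ip{\mM\zeta Z_2^2}{K(\mM GZ_4)}\ne0,
\]
because $P_4$ occurs in $P_2^2$ and $q$ is orthogonal to neither $\zeta$ nor $G$. For $t=0$ and large $|x_1|$ we have $p=0$, so $\Delta=0$ there. Thus $\partial_{x_1}\Delta\not\equiv0$.

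Different values of $\lambda$ therefore give different momentum equations at order $n+2$. This remains true after time derivatives are eliminated, since our flow solves the Euler equations. By Step 4, each of the two reduced models has order $n+2$ for at most one $\lambda$. Any other $\lambda\ge0$ proves the theorem. \qed

\begin{remark}
These examples are relaxation models. Like the BGK operator, they depend on $(u,\theta)$ as parameters, and they are not derived from a scattering kernel. We do not determine the exact order of the unenlarged models for a particular kernel such as hard spheres.
\end{remark}

\section{Conclusions}
\label{sec:concl}
The order $n+1$ of the reduced models of \cite{CLLW} rests on two inclusions: the space $\V n$ contains the Chapman-Enskog terms through order $n$, and the space $\V1$ contains the images of the flux functions under $\mLd$. With these, the single identity \eqref{eq:dual} treats both models and both kinds of collision term. For $n\ge2$, hypotheses (H1)--(H6) guarantee no higher order, even for linearized collisions. The orders $2n$ and $2n-1$ are recovered once the spaces also absorb the derivative of the Maxwellian weight. As in \cite{CLLW}, these are statements about formal expansions. Error estimates for actual solutions would require a stability theory for the reduced models.

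\begin{thebibliography}{99}
\bibitem{Bobylev} A.~V. Bobylev, \emph{The Chapman-Enskog and Grad methods for solving the Boltzmann equation}, Sov. Phys. Dokl., 27 (1982), pp.~29--31.
\bibitem{CLLW} Z.~Cai, R.~Li, Y.~Lu, and Y.~Wang, \emph{A framework of model reduction with arbitrary orders of accuracy for the Boltzmann equation}, arXiv:2505.11184, 2025.
\bibitem{CTY} Z.~Cai, M.~Torrilhon, and S.~Yang, \emph{Linear regularized 13-moment equations with Onsager boundary conditions for general gas molecules}, arXiv:2303.07314, 2023.
\bibitem{Cercignani} C.~Cercignani, \emph{The Boltzmann Equation and Its Applications}, Springer, 1988.
\bibitem{CC} S.~Chapman and T.~G. Cowling, \emph{The Mathematical Theory of Non-Uniform Gases}, 3rd ed., Cambridge University Press, 1970.
\bibitem{Ciarlet} P.~G. Ciarlet, \emph{The Finite Element Method for Elliptic Problems}, North-Holland, 1978.
\bibitem{Freund} R.~W. Freund, \emph{Model reduction methods based on Krylov subspaces}, Acta Numer., 12 (2003), pp.~267--319.
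\bibitem{Grad} H.~Grad, \emph{On the kinetic theory of rarefied gases}, Comm. Pure Appl. Math., 2 (1949), pp.~331--407.
\bibitem{LWYC} B.~Lin, H.~Wang, S.~Yang, and Z.~Cai, \emph{Time-dependent regularized 13-moment equations with Onsager boundary conditions in the linear regime}, arXiv:2407.12845, 2024.
\bibitem{Struchtrup} H.~Struchtrup, \emph{Stable transport equations for rarefied gases at high orders in the Knudsen number}, Phys. Fluids, 16 (2004), pp.~3921--3934.
\bibitem{ST} H.~Struchtrup and M.~Torrilhon, \emph{Regularization of Grad's 13 moment equations: Derivation and linear analysis}, Phys. Fluids, 15 (2003), pp.~2668--2680.
\bibitem{XM} W.~Xue and A.~Mani, \emph{Moment-matching closure models for Taylor dispersion}, arXiv:2611.15127, 2026.
\end{thebibliography}
\end{document}
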